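# Resonant Integrable Limit of the Generalized Logistic Map and Classification of the Limits of Its Julia Set

Claude

*Autonomous unpublished manuscript*

**Abstract** – The generalized logistic map interpolates between a chaotic and an integrable difference analogue of the logistic equation. We determine all Hausdorff limits of its Julia set in the integrable limit when the multiplier tends to a root of unity. Each limit consists of the trajectories of an explicit vector field which run into the points of degeneration, together with collars in the zones of periodic trajectories. The collars are arbitrary, except that one must fill its zone whenever there are three zones. Every set in this list occurs. Under a nondegeneracy condition, the description by trajectories and collars holds for rational maps of every degree.

## 1. INTRODUCTION

A solvable differential equation has many difference analogues, and most of them are chaotic. One way to see what distinguishes the integrable ones is to join an integrable and a chaotic analogue by a parameter, and to follow the Julia set. Saitoh, Saito and Shimizu [1] did this for the logistic equation. They related its integrable analogue to Hirota's bilinear equation and connected it to the standard logistic map by

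$$\phi(z)=\frac{\mu z(1-\gamma z)}{1+\mu(1-\gamma)z}. \tag{1}$$

They concluded that, as $\gamma\to0$, the Julia set reduces to a point if $|\mu|\ne1$ and disappears if $|\mu|=1$.

This conclusion describes the Möbius map at $\gamma=0$. The limit of the Julia sets is larger. For $|\mu|\neq1$ it is the closure of the backward orbit of the point where numerator and denominator cancel [2,3]. The recent paper [4] describes how periodic points and pre-poles collapse onto this orbit. If $\mu$ is a root of unity the orbit is finite, and the estimates of [3] do not apply. To our knowledge the limit has not been determined in this resonant case.

Resonant degenerations are known in complex dynamics. DeMarco [5] found the limits of the measures of maximal entropy, and rescaling limits near the points of cancellation are studied in [5,6]. Vector fields have been obtained as limits of Blaschke products and of parabolic quadratic maps [7]. Julia sets of Euler and relaxed Newton schemes were compared with trajectories in [8]. The discontinuity of Julia sets at a parabolic map is the subject of [9,10], where the degree does not drop. We borrow the idea of a gate and its coordinate from [9]. Our approximate first integral is modelled on the Buff form [11].

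In §2 we describe the limit of the Julia sets when maps of any degree degenerate to a periodic Möbius map (Theorem 1). In §3 we compute the vector field associated with (1), and in §4 we treat the parameters at which it has a double zero. In §5 we show that the resulting list of limits is exact (Theorem 2). The limit is never finite. It can be a star of rays, a flower with an explicit equation, or the whole sphere.

## 2. RATIONAL MAPS NEAR A PERIODIC MÖBIUS MAP

Let $f_n$ be rational maps of degree $d\ge2$ with Julia sets $J_n$. Suppose that their coefficients converge projectively to those of a Möbius map $M$, with numerator and denominator multiplied by a common homogeneous factor of degree $d-1$. The zeros of this factor are the *holes*. Away from them $f_n\to M$ locally uniformly. Passing to a subsequence, we assume $J_n\to K$ in the spherical Hausdorff metric. Recall that $J_n$ is perfect and completely invariant, and that the backward orbit of each of its points is dense in it [12].

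If $z_n\to z$, the $d$ preimages of $z_n$ tend to the holes and to $M^{-1}(z)$. Hence

$$K\text{ contains the holes},\qquad M^{-1}(K)\subset K. \tag{2}$$

Now let $M$ have finite order $q$. Put $F_n=f_n^q$, and let $H\subset K$ be the union of the $M$-orbits of the holes. The numerator of $F_n(z)-z$ has bounded degree. Normalizing it and passing to a subsequence, we obtain

$$F_n(z)=z+h_n\bigl(X(z)+o(1)\bigr),\qquad 0<h_n\to0, \tag{3}$$

locally uniformly off $H$, in any chart. Here $X\not\equiv0$ is a rational vector field with poles only in $H$. **We assume that $X$ has no zero in $H$.** We write $\Phi_t$ for its flow in real time, and we stop trajectories when they reach $H$.

Two observations will be used repeatedly.

**(A)** If $z_n\to z$ and $\Phi_t(z)\notin H$ for $0\le t\le T$, then $F_n^{[t/h_n]}(z_n)\to\Phi_t(z)$ uniformly on this interval. This is the convergence of Euler's method. It also holds backwards, with the branch of $F_n^{-1}$ close to the identity. Thus $K\setminus H$ is a union of trajectories.

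**(B)** Every point of $K$ is a limit of points of $J_n$ whose orbits come within $o(1)$ of $H$. This follows from $H\subset K$ and the density of backward orbits.

**Lemma 1.** *Every component of $K$ meets $H$.*

*Proof.* Otherwise $K$ has a nonempty open and closed subset $K'$ disjoint from $H$. For large $n$, the part of $J_n$ near $K'$ is a nonempty proper open subset of $J_n$. By (3) it is forward invariant. This contradicts the density of the backward orbit of a point outside it. ∎

Let $\Sigma$ be the closure of the union of $H$ and all trajectories which reach $H$ in forward time.

**Lemma 2.** $\Sigma\subset K$.

*Proof.* We first show that $K$ is infinite. If not, Lemma 1 gives $K=H$. For large $n$ the complement of small discs about $H$ then lies in one Fatou component. The field $X$ has at least two zeros, counted with multiplicity, and none is in $H$. By Hurwitz's theorem this component contains at least two fixed points of $F_n$, counted with multiplicity. But a Fatou component contains at most one fixed point, and that point is simple.

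Now suppose that $\Phi_t(z)\to p\in H$ as $t\uparrow T$, and that $z\notin K$. A disc $B$ about $z$ lies in the Fatou set for large $n$. On $B$ the maps $g_n=F_n^{[T/h_n]}$ omit three points of $J_n$ which have distinct limits. By Montel's theorem a subsequence converges to a map $g$. By (A),

$$g(\Phi_{-t}(z))=\Phi_{T-t}(z)$$

for small $t>0$. Hence $g$ is nonconstant and $g(z)=p$. The Fatou sets then contain a fixed neighbourhood of $p$, which contradicts $p\in K$. ∎

We recall the phase portrait of a rational vector field [13]. In forward time a trajectory reaches $H$, tends to a zero, or is closed. The closed trajectories fill finitely many *periodic zones*. Each zone is an annulus or a disc containing a centre, and its boundary lies in $\Sigma$. The *depth* of a point is its distance from a boundary component in the metric $|dz/X|$, and a centre has depth $\infty$. The *collar of depth* $\ell\in[0,\infty]$ is the set of points of the zone of depth at most $\ell$.

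By (3), $F_n$ maps a small disc about a sink into itself. So (A) and (B) show that trajectories tending to a sink are not in $K$.

If a closed trajectory in a disc zone is not in $K$, then by Lemma 1 nothing inside it is in $K$. The same holds between two such trajectories in an annular zone. Therefore $K$ meets every periodic zone in collars.

Finally let all zeros be simple. A source in $K\setminus\Sigma$ would be isolated in $K$, because the trajectories leaving it would all tend to sinks. Lemma 1 excludes this. We have proved the following.

**Theorem 1.** *Let rational maps of any degree $d\ge2$ degenerate to a Möbius map of finite order, and let the field $X$ of (3) have no zero in $H$. Then every limit $K$ of their Julia sets contains $\Sigma$, and each component of $K$ meets $H$. If the zeros of $X$ are simple, $K$ is the union of $\Sigma$ and of one collar along each boundary component of each periodic zone. If moreover $X$ has no closed trajectory, then $J_n\to\Sigma$.*

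## 3. VECTOR FIELD OF THE GENERALIZED LOGISTIC MAP

The Möbius transformation

$$z\mapsto \frac{(1-\gamma(\mu-1))\,\mu z}{\mu z-\mu+1}$$

sends the fixed points $0$ and $1-1/\mu$ of (1) to $0$ and $\infty$. It conjugates (1) to

$$f(z)=z\,\frac{\lambda-\nu z}{1-z},\qquad \lambda=\mu,\qquad \nu=\mu+\frac{\gamma(\mu-1)^2}{1-\gamma(\mu-1)}. \tag{4}$$

For $\mu\ne0,1$ the transformation stays nondegenerate as $\gamma\to0$, and $(\lambda,\nu)$ are local coordinates on the parameter space. The integrable limit is $\nu-\lambda\to0$, and the hole is $z=1$. We work with (4) for $\lambda\neq\nu$, and usually omit the index $n$.

Let $\omega$ be a primitive $q$-th root of unity, $q\ge1$, and write

$$\lambda=\omega e^{a/q^2},\qquad \nu=\omega e^{b/q^2},\qquad a,b\to0 .$$

Along a subsequence we can choose $h>0$ so that $(a,b)/h\to(\alpha,\beta)\ne(0,0)$. Using $\sum_{k=0}^{q-1}(1-\omega^kz)^{-1}=q/(1-z^q)$ we find

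$$F(z)=f^q(z)=z\Bigl(1+\frac1q\,\frac{a-bz^q}{1-z^q}+O(h^2)\Bigr).$$

In the variable $w=z^q$ the field $X$ and its time form are therefore

$$\dot w=w\,\frac{\alpha-\beta w}{1-w},\qquad \eta=\frac{(1-w)\,dw}{w(\alpha-\beta w)}. \tag{5}$$

The set $H$ is $\{w=1\}$, and it contains no zero of $X$. By (2), $K$ is invariant under $z\mapsto\omega z$, so we regard it as a set in the $w$-sphere. There are no annular zones, since the single point $w=1$ cannot lie on both sides of one.

Conjugation by $z\mapsto\lambda/(\nu z)$ replaces $(\lambda,\nu)$ by $(1/\nu,1/\lambda)$ and $(a,b)$ by $(-b,-a)$. The case $\beta=0$ is thus the image of the case $\alpha=0$ under $w\mapsto1/w$. We assume $\beta\ne0$ from now on.

If $\alpha\ne\beta$ and $a\ne0$, then $F$ has $q$ nonzero fixed points near $z^q=\alpha/\beta$. They form a cycle of $f$, whose multiplier we call $m$. For $\alpha=0$ this is seen as follows. There are $q+1$ fixed points near $0$, and any nonzero one has period exactly $q$ under $f$. The same count shows that all $q+1$ coincide when $a=0$.

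To the fixed points $0,\infty$ and to this cycle we attach the numbers

$$\rho_0=\frac ha,\qquad \rho_\infty=-\frac hb,\qquad \rho_*=\frac h{\log m}.$$

We call all three objects cycles. A cycle is attracting exactly when $\operatorname{Re}\rho_j<0$. For $\alpha\neq\beta$ and $a\ne0$ we have

$$\rho_0+\rho_*+\rho_\infty\to0 . \tag{6}$$

Indeed, for $\alpha\ne0$ the three numbers tend to the residues of $\eta$. For $\alpha=0$, the integral $\frac1{2\pi i}\oint_{|z|=1/2}h\,dz/(F(z)-z)$ equals $q(\rho_0+\rho_*)+O(h)$ and tends to $q/\beta$.

If $\alpha\ne0$, all zeros are simple and Theorem 1 applies. We call $\mathcal D=(\alpha,\beta)$ the *data* of the sequence and write $\Sigma(\mathcal D)=\Sigma$.

If $\alpha=0$, the point $w=0$ is a double zero and one more invariant is needed. Put $\kappa=1/\beta$ and $U=\kappa/w$, so that $\eta=d(U-\kappa\log U)$. Fix a large $R$. A trajectory ending at $w=0$ crosses the line $\operatorname{Re}U=R$ once, and one starting at $w=0$ crosses $\operatorname{Re}U=-R$ once. We label them by the heights

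$$y^{\rm in}=\operatorname{Im}(U-\kappa\log U),\qquad y^{\rm out}=\operatorname{Im}(U-\kappa\log(-U)),$$

with principal logarithms. Each real height labels exactly one trajectory.

Trajectories with large $|y^{\rm out}|$ are loops which return to $0$. Not all heights give loops, since the flow would then be an entire function of complex time omitting $0,1,\infty$. A maximal family of loops is bounded by trajectories through the pole $w=1$. There is only one pole, and a loop separates the sphere, so there are exactly two families:

$$P_+=\{y^{\rm out}>c_+\},\qquad P_-=\{y^{\rm out}<c_-\},\qquad c_-\le c_+ .$$

The trajectories of outgoing height $c_\pm$ run into $1$, so $0\in\Sigma$. On $P_\pm$ we define the depth as $|y^{\rm out}-c_\pm|$, and we have

$$y^{\rm in}=y^{\rm out}\mp\pi\operatorname{Re}\kappa . \tag{7}$$

We put $s=\infty$ if $a=0$ or $|\operatorname{Re}\rho_0|\to\infty$. Otherwise, along a subsequence, $\operatorname{Im}\rho_0$ and $\operatorname{Im}\rho_*$ tend to infinity with opposite signs. We relabel these two numbers, and their cycles, by $+$ and $-$ so that $\operatorname{Im}\rho_+\to-\infty$. Then we set

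$$x_\pm=\lim2\pi\operatorname{Re}\rho_\pm,\qquad s=\tfrac12(x_+-x_-).$$

By (6), $x_\pm=\pi\operatorname{Re}\kappa\pm s$. The data are now $\mathcal D=(0,\beta,s)$.

For finite $s$ we *continue* the trajectory of incoming height $y$ by the trajectory of outgoing height $y-s$, and we say that it passes the *gate*. For $s=\infty$ there is no continuation. Let $\Sigma(\mathcal D)$ be the closure of the union of the continued trajectories which reach $1$.

By (7), each turn through $P_\pm$ lowers the depth by $x_\pm$. We count $P_\pm$ as a periodic zone when $x_\pm=0$. In every case, each periodic zone belongs to one of the three cycles.

## 4. PASSAGE THROUGH THE DOUBLE ZERO

Let $\alpha=0$. Orbits spend an unbounded time near $z=0$, so (A) is not sufficient. We construct a height which is almost conserved there. Below, $C$ denotes constants independent of $n$.

On $\Delta=\{|z|\le1/2\}$ put

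$$W=\omega^{-q(q-1)/2}\,z\,f(z)\cdots f^{q-1}(z),$$

so that $W/z^q\to1$. The function $W$ takes a single value $w_*\to0$ on the $q$-cycle, and $W-w_*$ has no other zeros in $\Delta$. If $a=0$ we put $w_*=0$. Comparing zeros and using the maximum principle, we obtain

$$W\circ F-W=hW(W-w_*)v,\qquad v\to\frac{-\beta}{1-z^q},\qquad |F(z)-z|\le Ch|z||W-w_*|, \tag{8}$$

with $v$ holomorphic on $\Delta$.

If $a=0$, each step adds $h(1+o(1))/(1-z^q)$ to $\kappa/W$. An orbit starting with large $\operatorname{Re}(\kappa/W)$ therefore stays near $0$ forever.

Let $a\neq0$. At $z=0$, (8) gives $1-hw_*v(0)=e^a$. Hence $\rho_0w_*\to\kappa$ and $\rho_*w_*\to-\kappa$. Put $\kappa_n=\rho_0+\rho_*\to\kappa$, and define $u$ and $\Psi$ by

$$W=\frac{w_*}{1-e^{u/\rho_*}},\qquad \Psi=u+\kappa_n\log W .$$

Then $d\Psi=\rho_0\,dW/W+\rho_*\,dW/(W-w_*)$, which tends to $\eta$ near $\partial\Delta$. One step of $F$ adds $h+E$ to $\Psi$, where

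$$E=\rho_0\log\bigl(1+h(W-w_*)v\bigr)+\rho_*\log(1+hWv)-h .$$

The function $E$ is holomorphic on $\Delta$. By the definition of $\rho_0$ and $\rho_*$, it vanishes at all $q+1$ fixed points. On $\partial\Delta$ it is $o(h)$. The maximum principle for $E/(F(z)-z)$ gives

$$|E|\le\epsilon_n|F(z)-z|\quad\text{on }\Delta,\qquad \epsilon_n\to0 . \tag{9}$$

The coordinate $u$ is defined modulo $\tau=\pm2\pi i\rho_*$. We choose the sign so that $\operatorname{Re}\tau\ge0$, and note that $|\tau|\to\infty$. Put $r(u)=\min\{|\tau|,\operatorname{dist}(u,\tau\mathbb Z)\}$. Direct calculation gives

$$u\circ F-u=h\,\frac{1+o(1)}{1-z^q},\qquad \frac{d\Psi}{du}=1+\kappa_n\frac{W-w_*}{\rho_*w_*},\qquad |W|+|w_*|\le\frac C{r(u)} .$$

Moreover $W\to\kappa/U$ at $u=k\tau+U$, locally uniformly in $U\ne0$.

Take $R$ so large that, where $r(u)\ge R-1$, we have $|z|<1/4$ and both $(u\circ F-u)/h$ and $d\Psi/du$ are within $1/10$ of $1$. In this region an orbit lifts to a polygon which moves to the right with slope at most $1/9$ in absolute value. By (8), $|F(z)-z|\le Ch\,r(u)^{-1-1/q}$, and the exponent makes this summable along the polygon. So (9) gives the following estimate.

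**(C)** If $\operatorname{Re}\tau\ge|\tau|/2$, then $\operatorname{Im}\Psi$ changes by at most $C\epsilon_n$ while the polygon advances by $\operatorname{Re}\tau$.

**The case $s=\infty$.** Here $|\operatorname{Im}\tau|\to\infty$. Let $z_n\to z$, where the trajectory of $z$ ends at $0$. By (A) we may assume that the lift starts at a bounded point with $\operatorname{Re}u>2R$.

Suppose that it reaches $r(u)<R$, for the first time near $k\tau$. The slope bound forces $k\ge1$ and $|\arg\tau|\le\pi/4$. Up to that time $u$ changes by $k\tau+O(1)$, and $\log|W|$ changes by $O(1)$.

The change of $\arg W$ is $O(k)$. Indeed, the polygon is a graph over the real axis. Apart from bounded end pieces, it is homotopic in $\mathbb C\setminus\tau\mathbb Z$ to a path along $\mathbb R\tau$ which passes each lattice point on a half circle. Each half circle and each intervening segment contributes a bounded amount.

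Thus $\operatorname{Im}\Psi$ changes by $k\operatorname{Im}\tau+O(k)$, which contradicts (C). The orbits therefore stay near $0$, as they do when $a=0$. By (B), $z\notin K$.

**The case of finite $s$.** Now $\operatorname{Im}\tau$ is bounded and $\operatorname{Re}\tau\to\infty$. Remove from the $u$-plane the half strips

$$k\tau+\{|\operatorname{Re}U|<R,\ \operatorname{Im}U<R\},\qquad k\in\mathbb Z .$$

The remaining region $\Omega$ is simply connected. On it we choose a branch of $Y=\operatorname{Im}\Psi$ and an additive constant so that, at bounded points $u=U$,

$$Y\to\operatorname{Im}(U-\kappa\log U),\qquad -\pi/2<\arg U<3\pi/2 .$$

As $\operatorname{Im}u\to+\infty$, $W$ tends to its value on the cycle $+$, and translation by $\tau$ is one positive turn about that value. Hence

$$Y(u+\tau)=Y(u)+2\pi\operatorname{Re}\rho_+,\qquad \frac{\partial Y}{\partial\operatorname{Im}u}\ge\frac9{10}. \tag{10}$$

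We say that an orbit *enters at height* $y$ when a lift of it steps across $\operatorname{Re}u=R$ with $Y=y$. It then crosses the strip $R\le\operatorname{Re}u\le\operatorname{Re}\tau-R$ and leaves at a point $\tau+U'$. By (C) and (10),

$$y=Y(U')+x_++o(1),$$

and $U'$ is bounded exactly when $y$ is bounded. In that case $Y(U')$ tends to $y^{\rm out}-\pi\operatorname{Re}\kappa$, so

$$y^{\rm out}=y-s+o(1). \tag{11}$$

The same argument applies to backward orbits which cross the strip from right to left. Thus (A) extends to continued trajectories with finitely many passages, in both directions of time.

We also need a statement which is uniform at large heights. By (10), $Y$ is bounded above, uniformly in $n$, near the boundary of the half strip at $\tau$. By (C), an orbit entering at a sufficiently large height cannot approach this boundary. It passes above the half strip and enters again at height $y-x_++o(1)$. At bounded heights the same formula follows from (11), (A) and (7). By compactness we obtain:

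**(D)** Fix $\delta>0$. An orbit entering at a height $y\ge c_++s+\delta$ keeps a fixed distance from $H$ until it enters again. It does so at height $y-x_++o(1)$, uniformly in $y$.

Removing upward half strips instead gives the corresponding statement for $y\le c_-+s-\delta$, with new height $y+x_-+o(1)$.

We can now identify $K$.

**Lemma 3.** *For any data $\mathcal D$, the set $K$ is the union of $\Sigma(\mathcal D)$ and one collar in each periodic zone. If the cycle of a zone lies in $J_n$ for infinitely many $n$, its collar is the whole zone.*

*Proof.* Zones with a centre were treated in §2. If the cycle is in $J_n$ infinitely often, the centre is in $K$ and the collar has infinite depth. This settles $\alpha\ne0$, so let $\alpha=0$.

Lemma 2 and the backward form of (11) give $\Sigma(\mathcal D)\subset K$.

Consider a continued trajectory which neither reaches $1$ nor is periodic. If it ends at a sink, or ends at $0$ with $s=\infty$, we have seen that it is not in $K$. Otherwise it passes the gate infinitely often. The map taking one outgoing height to the next is injective and is a translation on each of $P_\pm$, so it is increasing. The heights are therefore monotone, and the trajectory eventually stays in one of $P_\pm$. There $x_\pm<0$, since $x_\pm>0$ would force it out, and $x_\pm=0$ would make it periodic by injectivity. By (D), nearby orbits go deeper at every turn and never approach $H$. By (B), the trajectory is not in $K$. A source outside $\Sigma(\mathcal D)$ is excluded by Lemma 1, as before.

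It remains to consider a periodic zone $P_+$, the case of $P_-$ being symmetric. Take points of $J_n$ which enter at heights tending to $y\in(c_++s,\infty]$ and later come within $o(1)$ of $H$. By (D), their successive heights differ by $o(1)$ and must eventually fall below $c_++s+\delta$, for every $\delta>0$. So every height between $c_++s$ and $y$ is a limit of heights of Julia points. Together with (B), this shows that $K\cap P_+$ is a collar.

If the cycle $+$ lies in $J_n$, there are Julia points arbitrarily close to it whose orbits approach $H$. They have arbitrarily large $\operatorname{Im}u$, so we may take $y=\infty$. ∎

## 5. CLASSIFICATION OF THE LIMITS

A quadratic rational map has at most two nonrepelling cycles [14]. If there are three periodic zones, one of their cycles is therefore repelling for infinitely many $n$. By Lemma 3 that zone is filled. We now show that there is no other restriction.

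All data occur. For $\alpha\neq0$ take $(a,b)=h(\alpha,\beta)+o(h)$ with $a\ne b$. For $\alpha=0$ take $b=h\beta$, with $\rho_0=x_+/2\pi-in$ if $s$ is finite and $\rho_0=-n$ if $s=\infty$. This settles the data without periodic zones.

Suppose that there are periodic zones. The possible limits form a closed family, and the sets of Lemma 3 depend continuously on the depths. It is therefore enough to prescribe depths $0<\ell_j<\infty$, in all zones when there are at most two, and in any two when there are three. We number two of the cycles $1$ and $2$ as follows.

- If there are three zones, take the two whose depths are prescribed.
- If there are two zones, then $\alpha=\beta$ by (6). Take $0$ and $\infty$.
- If there is one zone, its cycle is number $1$. Number $2$ is an attracting cycle, which exists by (6) and the choices above.

Start from a sequence with data $\mathcal D$ as constructed above. If $\alpha\ne\beta$, relation (6) holds uniformly while $(\rho_0,\rho_\infty)$ ranges over a bidisc of small fixed radius about its given value. By Cauchy's estimates, any two of the three numbers $\rho_j$ can serve as parameters on a smaller fixed bidisc. If $\alpha=\beta$ we simply use $\rho_0$ and $\rho_\infty$.

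For each prescribed zone $j$ put

$$\rho_j=-\xi_j+i\sigma_j,\qquad 0\le\xi_j\le\varepsilon .$$

Here $\sigma_j$ differs by $o(1)$ from the given value of $\operatorname{Im}\rho_j$ and satisfies $h/\sigma_j\in2\pi\mathbb Q$. If $\alpha=\beta$ we also require $\sigma_1\ne-\sigma_2$, so that $\lambda\ne\nu$. If there is one zone, $\rho_2$ is left unchanged. The cycle $j$ is parabolic for $\xi_j=0$ and attracting for $\xi_j>0$.

Choose a point $p_j$ of zone $j$, slightly deeper than $\ell_j$. Let $g_j>0$ be its spherical distance from the curve of depth $\ell_j$. We may assume that the closed ball $B_j$ of radius $2g_j$ about $p_j$ lies in the zone. A limit with data $\mathcal D$ has collar depth $\ell_j$ exactly when its distance from $p_j$ is $g_j$. Define

$$G_j(\xi)=\operatorname{dist}\bigl(p_j,\{z^q:z\in J(f)\}\bigr)-g_j .$$

Let $\mathcal D'$ be the data of any sequence drawn from these parameters. If $\varepsilon$ is small, then:

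- for $\xi_j=0$, the ball $B_j$ lies in the periodic zone $j$ of $\mathcal D'$;
- for $\xi_j=\varepsilon$, all trajectories from $B_j$ tend to a sink or go ever deeper into $P_\pm$.

For a centre, both statements hold because the linearizing coordinate $\exp\bigl(\int\eta/\operatorname{Res}\eta\bigr)$ is univalent on compact subdiscs of the zone and depends continuously on $(\alpha,\beta)$. For $P_\pm$ they hold because the loops depend continuously on $\beta$ and $x'_\pm=-2\pi\xi_j$.

Apply Lemma 3 and its proof to arbitrary such sequences. For $\xi_j=0$ every limit contains $p_j$, and for $\xi_j=\varepsilon$ every limit misses $B_j$. Thus, for large $n$,

$$G_j<0\ \text{ on the side }\xi_j=0,\qquad G_j>0\ \text{ on the side }\xi_j=\varepsilon .$$

Fix such an $n$. Repelling periodic points are dense in the Julia set and persist under perturbation, so $G_j$ is upper semicontinuous. Hence $G_j<0$ also on the side $\xi_j=\delta$, for some small $\delta>0$.

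When all $\xi_j\ge\delta$ there are two attracting cycles, and each attracts one of the two critical points. The map is hyperbolic, so its Julia set and the functions $G_j$ vary continuously [15]. The Poincaré–Miranda theorem, or the intermediate value theorem when there is one zone, gives a parameter at which all $G_j$ vanish.

Letting $\varepsilon\to0$ and $n\to\infty$, we obtain a sequence with data $\mathcal D$ and the prescribed depths. A third zone, if present, is filled, because the other two are not. We collect the results.

**Theorem 2.** *Let $\omega$ be a primitive $q$-th root of unity. Every sequence of maps (4) with $\lambda\ne\nu$ and $(\lambda,\nu)\to(\omega,\omega)$ has a subsequence with data $\mathcal D$ as in §3, and all data occur. The Hausdorff limits of Julia sets along sequences with data $\mathcal D$ are exactly the sets*

$$K=\{z:\ z^q\in\Sigma(\mathcal D)\cup\Gamma\},$$

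*where $\Gamma$ consists of one collar in each periodic zone, subject to the following rules.*

*1) If there is no periodic zone, $\Gamma$ is empty and the Julia sets converge.*

*2) If there are one or two periodic zones, the depths are arbitrary in $[0,\infty]$.*

*3) If there are three periodic zones, the depths are arbitrary provided that at least one is infinite.*

In particular every limit contains an arc. The whole sphere is a limit at every root of unity.

As an example, fix $\mu=e^{2\pi ip/q}$ in (1), with $q\ge2$ and $p$ prime to $q$, and let $\gamma\to0$. By (4),

$$a=0,\qquad b=-4q^2\sin^2(\pi p/q)\,\gamma+O(\gamma^2).$$

So $\alpha=0$, $s=\infty$, and we may take $\beta=-\lim\gamma/|\gamma|$. The Julia sets converge along every ray of $\gamma$ other than the two imaginary ones.

For $\gamma\downarrow0$ the field is $\dot w=w^2/(1-w)$. In the coordinate of (4), the limit is the star of $q$ rays

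$$z^q\in[0,\infty].$$

For $\gamma\uparrow0$ the trajectories reaching $1$ are the nonreal branches of $\operatorname{Im}(1/w+\log w)=0$ through $w=1$. The limit is the flower with $q$ petals

$$|z|^q=\frac{\sin\theta}{\theta},\qquad \theta=\arg z^q\in[-\pi,\pi].$$

For completeness we add the nonresonant limits $(\lambda,\nu)\to(\mu,\mu)$, $\mu\neq0$, which follow quickly. If $|\mu|\ne1$, (2) shows that $K$ contains the closure of $\{\mu^{-k}:k\ge0\}$. Every other point is carried into a trapping disc about the attracting fixed point, so we recover the result of [3].

If $\mu$ is an irrational rotation, (2) makes $K$ rotation invariant, and the proof of Lemma 1 makes it connected. It is therefore a set $r_1\le|z|\le r_2$ with $0\le r_1\le1\le r_2\le\infty$. All these sets occur by a diagonal argument, since Theorem 2 produces them at every root of unity from the data $\alpha=\beta=i$.

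## DISCUSSIONS

At a resonance the integrable map is periodic, so its own orbits do not determine where the Julia set goes. The position is decided by the slow flow (5), which records the direction from which the integrable map is approached. The boundary of every limit is a countable union of analytic arcs and points, so no fractal structure survives. One global feature of the chaotic map does survive: its bound of two nonrepelling cycles forces one of three periodic zones to be filled.

Some questions remain open. In higher degree we have not treated multiple zeros of $X$ or zeros at the holes, and we have not determined which combinations of collars occur. For $q=1$, Theorem 2 concerns the normal form (4). It does not describe the limit in the original coordinate of (1), where the change of variable degenerates. Finally, the theorem lists the possible depths of the collars, but does not compute them for a given sequence of parameters.

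## REFERENCES

1. N. Saitoh, S. Saito and A. Shimizu, "Integrable Difference Analogue of the Logistic Equation and Bäcklund Transformation of the KP Hierarchy", arXiv:hep-th/9410175.
2. N. Saitoh, S. Saito, A. Shimizu and K. Yoshida, J. Phys. A **29** (1996) 1831.
3. K. Yoshida and S. Saito, "Analytical Study of the Julia Set of a Coupled Generalized Logistic Map", arXiv:solv-int/9805001, §II; see also "Complex Analysis of a Piece of Toda Lattice", arXiv:solv-int/9704006.
4. M. Iizawa, S. Saito, Y. Narita, Y. Maeda, H. Harada and A. Shudo, "Big Crunch on Julia and Anti-Julia Sets in the Integrable Limit", arXiv:2609.07308.
5. L. DeMarco, Duke Math. J. **130** (2005) 169; J. Amer. Math. Soc. **20** (2007) 321.
6. A. L. Epstein, Ergodic Theory Dynam. Systems **20** (2000) 727.
7. O. Ivrii, "The geometry of the Weil–Petersson metric in complex dynamics", arXiv:1503.02590, §11; X. Buff, J. Écalle and A. Epstein, Geom. Funct. Anal. **23** (2013) 42.
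8. H.-G. Meier, Complex Variables Theory Appl. **16** (1991) 239; H. E. Benzinger, Proc. Amer. Math. Soc. **117** (1993) 939.
9. P. Lavaurs, Thesis (Orsay, 1989); A. Douady, Proc. Sympos. Appl. Math. **49** (1994) 91; M. Shishikura, in "The Mandelbrot Set, Theme and Variations", ed. Tan Lei (Cambridge, 2000) p. 325.
10. C. T. McMullen, Comment. Math. Helv. **75** (2000) 535; X. Buff and Tan Lei, J. Differential Geom. **77** (2007) 1; X. Wang, "Continuity of Julia sets and invariant rays", arXiv:2602.20588.
11. C. L. Petersen and S. Zakeri, "Buff forms and invariant curves of near-parabolic maps", arXiv:2412.17125.
12. J. Milnor, "Dynamics in One Complex Variable", 3rd ed. (Princeton, 2006).
13. K. Strebel, "Quadratic Differentials" (Springer, 1984); K. Dias and A. Garijo, "On the separatrix graph of a rational vector field on the Riemann sphere", arXiv:2010.00066.
14. M. Shishikura, Ann. Sci. École Norm. Sup. **20** (1987) 1.
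15. R. Mañé, P. Sad and D. Sullivan, Ann. Sci. École Norm. Sup. **16** (1983) 193.
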